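\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\Om{\Omega}
\newcommand\ld{\lambda}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\KK{\mathbb K}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\uhp{\mathfrak H}
\newcommand\g{\mathfrak g}
\newcommand\z{\mathfrak z}
\newcommand\ab{\mathfrak a}
\newcommand\m{\mathfrak m}
\newcommand\s{\mathbf s}
\newcommand\E{\mathcal E}
\newcommand\cC{\mathcal C}
\newcommand\cR{\mathcal R}
\newcommand\Hp{H^1_{\mathrm{par}}}
\newcommand\bt{{\bar\tau}}
\newcommand\mat[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
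\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}
\newcommand\itm[1]{\smallskip\par\noindent(#1)\ \ }

\begin{document}
\title[The non-abelian Eichler-Shimura isomorphism]{Multiple period integrals and the non-abelian Eichler-Shimura isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Manin's noncommutative cocycle to pairs of a holomorphic and an antiholomorphic cusp form. For every unipotent coefficient group this parametrizes parabolic cohomology, which solves a problem left open by Bruggeman and Choie. When weight two does not occur, the map converges for every linear algebraic group, and for simple groups it complexifies Hitchin's parametrization. For subgroups of the modular group we then express its Taylor coefficients, and those of the harmonic metric, by iterated Eichler integrals and multiple modular values.
\end{abstract}
\maketitle

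\section{Introduction}
The theorem of Eichler and Shimura identifies cusp forms with cohomology classes. For a cofinite Fuchsian group $\Gm$ and even $k\geq2$ it states that
\[ S_k(\Gm)\oplus\bar S_k(\Gm)\;\cong\;\Hp(\Gm;P_{k-2}), \]
where $P_w$ is the module of polynomials of degree at most $w$. Its use in arithmetic rests on three facts: the coefficients are algebraic, the map is bijective, and it is given by values of $L$-functions.

Manin \cite{Ma5,Ma6} used iterated integrals to attach non-abelian cocycles to holomorphic cusp forms. Their coefficients are multiple $L$-values. Bruggeman and Choie \cite{BC} pointed out that this map has no antiholomorphic summand and is not onto. They obtained a bijection, for all real weights, by replacing polynomials with functions of polynomial growth, for which the antiholomorphic summand disappears \cite{KM}. For polynomial coefficients they left the problem open, and doubted that Manin's formalism could accommodate both summands \cite[\S6.1]{BC}. The difficulty is that the sum of a holomorphic and an antiholomorphic form with values in a noncommutative Lie algebra is not flat, so that its iterated integrals depend on the path.

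We correct this sum by solving Hitchin's equation, with the two kinds of cusp forms as independent variables. The resulting map has analogues of all three classical properties.
\medskip

To describe it, let $G$ be a connected complex linear algebraic group on which $\PGL_2(\CC)$ acts. Its Lie algebra $\g$ is a sum of modules $P_w$. Let $W(\g)$ be the corresponding sum of the spaces $S_{w+2}(\Gm)\oplus\bar S_{w+2}(\Gm)$, and let $\z\subset\g$ be the invariants, which correspond to weight two. To $(f,g)\in W(\g)$ we attach a cocycle $\rho_{(f,g)}$. For $g=0$ it is Manin's cocycle.

If $G$ is unipotent, Theorem~\ref{thm-iso} gives a bijection
\begin{equation}\label{bij}
\{\s\in W(\g):\kappa(\s)=0\}\big/\exp\z\;\longrightarrow\;\Hp(\Gm;G).
\end{equation}
Here $\kappa:W(\g)\to\z$ is a polynomial map whose quadratic term is the Petersson product. If $\z=0$, the left side is just $W(\g)$.

For arbitrary $G$ with $\z=0$, Theorem~\ref{thm-conv} shows that $\rho_{(f,g)}$ is holomorphic on a neighbourhood of the two subspaces $f=0$ and $g=0$, and is a local isomorphism onto cohomology at the origin. For simple $G$ with the principal action, its restriction to a real form of $W(\g)$ is Hitchin's parametrization \cite{Hi}. So Manin's cocycle is what remains of the Taylor series of Hitchin's map when the terms containing $\bar f$ are deleted.

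Theorem~\ref{thm-arith} deals with all the terms when $\Gm$ has finite index in $\PSL_2(\ZZ)$. The coefficients of order $n$ lie in the field generated by $\Qb$, $\pi$, and the regularized multiple period integrals
\[ \int_{i\infty}^0\phi_1(\tau_1)\tau_1^{a_1}d\tau_1\cdots\phi_r(\tau_r)\tau_r^{a_r}d\tau_r,\qquad r\leq n, \]
of weakly holomorphic modular forms, together with their conjugates. The coefficients of the harmonic metric itself are polynomials in iterated Eichler integrals and their conjugates.
\medskip

Several earlier works are close to ours. Hodge-theoretic descriptions of non-abelian cohomology near a variation of Hodge structure go back to Goldman and Millson \cite{GM} in the compact case, and to Hain \cite{Ha} for modular groups. Parametrizations of the general shape \eqref{bij} are to be expected from those theories, and our induction is of the Goldman-Millson type. The point here is that one explicit map has all the properties above. Multiple modular values are due to Brown \cite{Br}. On compact curves, the passage from Hitchin's section to holomorphic differential equations is the conformal limit \cite{DFK}, and complexified harmonic maps are studied by El Emam and Sagman \cite{ES}.

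For projective varieties, Simpson \cite{Si96} sketched a twistor argument showing that the power series of the non-abelian Hodge correspondence is algebraic over the coefficients of the Hodge filtration on the relative Malcev completion and their conjugates. Theorem~\ref{thm-arith} proves a statement of this kind in the presence of cusps. It also bounds the length and covers the metric. Expansions in polylogarithms on punctured spheres, at a different point where the parabolic weights tend to zero, are obtained in \cite{HHT,HHM,UE}. Like \cite{HHT}, we use the factorization method of \cite{DPW}. Bogo \cite{Bo} relates deformations of punctured spheres to Eichler integrals of weight four.
\medskip

Sections \ref{sect-ES} and \ref{sect-ii} are preparatory. Section~\ref{sect-eq} introduces the equation. Sections \ref{sect-iso}, \ref{sect-conv} and \ref{sect-arith} contain the three theorems.

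\section{Cusp forms and the theorem of Eichler and Shimura}\label{sect-ES}

\rmrk{Discrete group} Let $\Gm$ be a cofinite discrete subgroup of $\PSL_2(\RR)$, viewed inside $\Sigma=\PGL_2(\CC)$. We write $\tau=x+iy$ for points of the upper half-plane $\uhp$, and put $\delta=\tau-\bt$.

\rmrk{Modules} Put $X=\mat0100$, $Y=\mat0010$, $H=\mat100{-1}$. A \emph{module} is a finite-dimensional algebraic representation $M$ of $\Sigma$, that is, a sum of spaces $P_{2j}$. Let $M_p$ be the eigenspace of $H$ with eigenvalue $2p$. The element $z^{H/2}=\mat z001$ acts on it by $z^p$. We put
\[ S(M)=\bigoplus_{p\geq0}S_{2p+2}(\Gm)\otimes(M_p\cap\ker X),\qquad
\bar S(M)=\bigoplus_{p\geq0}\bar S_{2p+2}(\Gm)\otimes(M_{-p}\cap\ker Y), \]
and $W(M)=S(M)\oplus\bar S(M)$. So an element $\s=(f,g)$ of $W(M)$ consists of a holomorphic and an antiholomorphic function $\uhp\to M$.

\rmrk{The standard frame} Define $F_0,h_0:\uhp\to\Sigma$ by
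\[ F_0=\begin{pmatrix}\tau&-\bt/\delta\\1&-1/\delta\end{pmatrix},\qquad h_0=(2y)^H. \]
For $\gm=\mat abcd\in\PSL_2(\RR)$ one checks that
\begin{equation}\label{F0}
\gm F_0(\tau)=F_0(\gm\tau)(c\tau+d)^H,\qquad
A_0:=F_0^{-1}dF_0=\Bigl(\frac H\delta+Y\Bigr)d\tau+\frac X{4y^2}\,d\bt.
\end{equation}
An $M$-valued function or differential form $\alpha$ is \emph{invariant} if $\gm^*\alpha=\gm\alpha$ for all $\gm\in\Gm$. It is \emph{modular} if $F_0\alpha$ is invariant. A function is modular precisely when its component in $M_p$ transforms with weight $2p$.

For $\s=(f,g)\in W(M)$ put
\[ \omega_\s=F_0\bigl(f\,d\tau+h_0^{-1}g\,d\bt\bigr). \]
For $M=P_w$, with suitably scaled highest and lowest weight vectors, this is the closed invariant form $f\,(\tau-t)^wd\tau+g\,(\bt-t)^wd\bt$.

\begin{thm}[{Eichler and Shimura \cite[Chapter~8]{Sh}}]\label{thm-ES}
The map that sends $\s$ to the class of $\gm\mapsto\int_i^{\gm i}\omega_\s$ is a linear bijection $W(M)\to\Hp(\Gm;M)$.
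\end{thm}

We also use that $M^\Gm=M^\Sigma$, since $\Gm$ is Zariski dense.

\rmrk{Noncommutative cohomology} Let $G$ be a connected complex linear algebraic group with an algebraic action of $\Sigma$ by automorphisms. Its Lie algebra $\g$ is a module, and we put $\z=\g^\Sigma$. We compute in a matrix representation of $G\rtimes\Sigma$ that is faithful on $G$, so $\Sigma$ acts by conjugation. We fix a $\mathrm{PU}(2)$-invariant inner product on this representation. Then $X^*=Y$ and $H^*=H$.

A \emph{cocycle} is a homomorphism $\rho:\Gm\to G\rtimes\Sigma$ of the form $\rho(\gm)=c_\gm\gm$ with $c_\gm\in G$. It is \emph{parabolic} if $\rho(T)$ is $G$-conjugate to $T$ for each parabolic $T\in\Gm$. The set of $G$-conjugacy classes of parabolic cocycles is $\Hp(\Gm;G)$. These are the cocycles of \cite{Ma5,BC}, written for a left action.

If $G\neq1$ is unipotent, we shall argue by induction as follows. We take a non-zero central submodule $\ab\subset\g$, and denote reduction modulo $\ab$ by a tilde. Complete reducibility gives a $\Sigma$-equivariant linear section of $\g\to\tilde\g$. We use it to lift functions, cusp forms and invariants.

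\section{Iterated integrals}\label{sect-ii}

\rmrk{Cocycles} Let $\Om$ be an invariant $\g$-valued $1$-form that is flat: $d\Om+\Om\wedge\Om=0$. The series of iterated integrals
\[ J(\tau)=1+\int_i^\tau\Om+\int_i^\tau\Om\,\Om+\cdots \]
is the $G$-valued solution of $dJ=J\Om$ with $J(i)=1$. The element
\[ \rho_\Om(\gm)=J(\gm\tau)\,\gm\,J(\tau)^{-1} \]
does not depend on $\tau$, and $\rho_\Om$ is a cocycle. For an invariant $k:\uhp\to G$ put $\Om^k=k^{-1}\Om k+k^{-1}dk$. Then $\rho_{\Om^k}=k(i)^{-1}\rho_\Om k(i)$.

The holomorphic form $\Om=\omega_{(f,0)}$ is always flat. Its cocycle is Manin's, up to the convention for the order of the factors.

\rmrk{Tempered forms} Take a $\mathrm{PU}(2)$-invariant Hermitian norm on $M$, and put $|v|_\tau=\|y^{-H/2}e^{-xX}v\|$. Then $|\gm v|_{\gm\tau}=|v|_\tau$ for $\gm\in\PSL_2(\RR)$. For a modular function $u$ we put
\[ |u|=|F_0u|_\tau=\|(2y)^{H/2}u\|. \]
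A smooth invariant function or form is \emph{tempered} if it and each of its covariant derivatives grow at most like a power of $\log y$ at each cusp. Here the cusp has been moved to $\infty$, and we use these norms and the hyperbolic metric. All $\PSL_2(\RR)$-invariant connections give the same notion. We apply the term also to modular functions, and to $e^b$ if $b$ is tempered and $G$ is unipotent. Brackets of tempered forms are tempered. Since closed horocycles have length $O(1/y)$, Stokes' theorem holds on $\Gm\backslash\uhp$ for scalar tempered forms.

\begin{lem}\label{lem-cusp}
Let $G$ be unipotent, let $\Om$ be flat and tempered, and let $T$ generate the stabilizer of a cusp. On a horodisc at that cusp we have $\Om=k^{-1}dk$, with $k$ tempered and invariant under $T$.
\end{lem}
\begin{proof}
We may assume that the cusp is $\infty$ and $T=e^X$. For bounded $x$ and large $y$ we have $|v|_\tau\asymp\sum_py^{-p}\|v_p\|$.

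First let $G$ be abelian. The coefficients of the closed form $\Om_p$ are $O(y^{-p-1}\log^Cy)$. Integrate $\Om_p$ from $i\infty$ if $p>0$, and from a fixed point if $p\leq0$. This gives a primitive $b$ of $\Om$ with $|b(\tau)|_\tau=O(\log^{C+1}y)$. The vector
\[ v=T^{-1}b(\tau+1)-b(\tau)=T^{-1}\int_\tau^{\tau+1}\Om+(T^{-1}-1)b(\tau) \]
is constant, and $|v|_\tau=O(y^{-1}\log^{C+1}y)$. Hence
\[ v\in\bigoplus_{p>0}\g_p=(T^{-1}-1)\bigoplus_{p\geq0}\g_p. \]
So we can make $b$ invariant under $T$ by subtracting a constant of bounded norm. As $db=\Om$, it is then tempered.

In general, lift a solution for $\tilde\Om$ to a tempered $T$-invariant function $k_1$. Then $\Om^{k_1^{-1}}$ is tempered, closed and $\ab$-valued. It equals $db$ as above, and we take $k=e^bk_1$.
\end{proof}

\begin{prop}\label{prop-RH}
Let $G$ be unipotent.
\begin{enumerate}
\item[(i)] If $\Om$ is flat and tempered, then $\rho_\Om$ is parabolic.
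\item[(ii)] Every parabolic cocycle is conjugate to such a $\rho_\Om$.
\item[(iii)] Every closed tempered $1$-form with values in a module $M$ equals $\omega_\s+db$, with $\s\in W(M)$ and $b$ invariant and tempered.
\end{enumerate}
\end{prop}
\begin{proof}
(i) With $k$ as in Lemma~\ref{lem-cusp} we have $J=ck$ for some $c\in G$. Hence $\rho_\Om(T)=cTc^{-1}$.

(ii) Let $\Gm$ act on $G$ by $c\mapsto\rho(\gm)c\gm^{-1}$. The stabilizer of each cusp has a fixed point, and we choose these points equivariantly. We claim that there is a smooth equivariant map $J:\uhp\to G$ that takes the chosen values on small horodiscs. By induction we have such a map $\tilde J$. Take any smooth lift with the prescribed values. The fibres of $G\to\tilde G$ are affine spaces, and $\Gm$ acts by affine maps between them. So we can average the $\Gm$-translates of the lift with a locally finite partition of unity $\sum_\gm\chi(\gm\tau)=1$. This proves the claim. The form $J^{-1}dJ$ is invariant and flat, it vanishes near the cusps, and its cocycle is conjugate to~$\rho$.

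(iii) By (i) and Theorem~\ref{thm-ES} the form equals $\omega_\s+db$ with $b$ invariant. At a cusp, $b$ differs from the primitive of $db$ in Lemma~\ref{lem-cusp} by a constant fixed by $T$. Such a constant has bounded norm.
\end{proof}

\section{Coupling holomorphic and antiholomorphic forms}\label{sect-eq}

\rmrk{The equation} Let $\s=(f,g)\in W(\g)$, and let $u:\uhp\to\g$ be modular. Put
\[ \varphi=Y+f,\qquad\psi=X+g,\qquad h=h_0e^u, \]
\begin{equation}\label{Adef}
A=(h^{-1}\partial_\tau h+\varphi)\,d\tau+h^{-1}\psi h\,d\bt,\qquad\Om=F_0(A-A_0)F_0^{-1}.
\end{equation}
We have $h^{-1}\partial_\tau h=H/\delta+e^{-u}De^u$, where $D=\partial_\tau+\delta^{-1}\operatorname{ad}H$ is the Maass raising operator. It follows that $\Om$ is invariant and $\g$-valued. For $u=0$ it equals $\omega_\s$.

Since $\partial_\bt\varphi=0$ and $\partial_\tau(h^{-1}\psi h)=-[h^{-1}\partial_\tau h,h^{-1}\psi h]$, the curvature is
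\begin{equation}\label{curv}
d\Om+\Om\wedge\Om=F_0\,\E(u;\s)\,F_0^{-1}\;\frac{d\tau\wedge d\bt}{4y^2},
\end{equation}
with the modular function
\begin{equation}\label{Edef}
\E(u;\s)=4y^2\Bigl([\varphi,h^{-1}\psi h]-\partial_\bt(h^{-1}\partial_\tau h)\Bigr).
\end{equation}
If $\psi=\varphi^*$ and $h$ is positive Hermitian, then $\E=0$ is Hitchin's equation. We impose neither condition. The equation can also be written as
\[ \partial_\tau\partial_\bt h-(\partial_\bt h)h^{-1}\partial_\tau h=h\varphi h^{-1}\psi h-\psi h\varphi. \]
This shows that it has the symmetry
\begin{equation}\label{star}
(h,f,g)\longmapsto(h^*,g^*,f^*).
\end{equation}
Here $h^*=h_0e^{u^\dagger}$, where $u^\dagger=h_0^{-1}u^*h_0$ is modular and $|u^\dagger|=|u|$.

\rmrk{Linear part} From $[X,f]=[Y,g]=0$ we obtain
\begin{equation}\label{E0}
\E(0;\s)=4y^2[f,h_0^{-1}gh_0]
\end{equation}
and $\E(u;\s)=Lu+Q(u;\s)$, with
\[ Lu=-4y^2\partial_\bt Du+[Y,[X,u]]. \]
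Each term of $Q$ is a bracket of at least two $\g$-valued factors. These factors come from $f$, $g$, $u$ and covariant derivatives of $u$, possibly acted on by $X$ and $Y$.

The operator $L$ is diagonal. On the line $(P_{2j})_p$ the element $YX$ acts by $(j-p)(j+p+1)$. In terms of $U=y^pu_p$ a direct computation gives
\begin{equation}\label{Lform}
L=-y^2\Bigl(\bigl(\partial_x-\tfrac{ip}y\bigr)^2+\partial_y^2\Bigr)+j(j+1)-p^2.
\end{equation}
This is the Laplacian of a unitary connection plus a constant that is at least $j$. With $\Delta=-y^2(\partial_x^2+\partial_y^2)$, Kato's inequality therefore gives, as distributions,
\begin{equation}\label{kato}
\Delta|U|+j\,|U|\leq|LU|.
\end{equation}

For tempered $u$ let $\Pi u\in\z$ be the mean value over $\Gm\backslash\uhp$ of the component of $u$ in $\z$. By Stokes' theorem $\Pi Lu=0$.

\begin{lem}\label{lem-L}
The operator $L$ is bijective on the tempered modular functions with $\Pi u=0$.
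\end{lem}
\begin{proof}
We treat one component \eqref{Lform}. Tempered functions and their derivatives are square integrable on $\Gm\backslash\uhp$, so integration by parts gives injectivity.

For $j\geq1$ the operator is invertible on $L^2$. For $j=0$ it is invertible on the complement of the constants, since $0$ is isolated in the spectrum of $\Delta$. So a tempered right side has a smooth solution $U$ in $L^2$. A unit ball at height $y$ covers its image in $\Gm\backslash\uhp$ at most $O(y)$ times. Hence interior elliptic estimates give $U=O(y^{1/2})$.

Suppose that $LU=O(\log^Cy)$. For large $y$ we have $\Delta\log^{C+1}y\geq\frac12\log^Cy$. By \eqref{kato} there are $y_0$ and $C'$ such that, for every $\epsilon>0$, the periodic function
\[ |U|-C'\log^{C+1}y-\epsilon y \]
is subharmonic on $y\geq y_0$ and negative on $y=y_0$. It tends to $-\infty$, so it is negative throughout. Thus $U=O(\log^{C+1}y)$, and interior estimates bound the derivatives.
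\end{proof}

\begin{prop}\label{prop-u}
Let $G$ be unipotent. For each $\s\in W(\g)$ there is a unique pair of a tempered modular function $u=u(\s)$ and an element $\kappa=\kappa(\s)\in\z$ such that
\[ \E(u;\s)=\kappa,\qquad\Pi u=0. \]
Both are polynomial in $\s$. Let $\Om_\s$ be the resulting form \eqref{Adef}.
\begin{enumerate}
\item[(i)] If $f=0$ or $g=0$, then $u=0$, $\kappa=0$ and $\Om_\s=\omega_\s$.
\item[(ii)] If $\ab$ is a central submodule and $\xi\in W(\ab)$, then $\kappa(\s+\xi)=\kappa(\s)$ and $\Om_{\s+\xi}=\Om_\s+\omega_\xi$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem-L} the conditions are equivalent to
\[ u=-L^{-1}(1-\Pi)Q(u;\s),\qquad\kappa=\Pi Q(u;\s). \]
Modulo the $(r+1)$-st term of the lower central series, $Q$ depends only on $u$ modulo the $r$-th term. So iteration reaches the unique solution in finitely many steps, each of them polynomial in $\s$.

Part (i) follows from \eqref{E0}. For (ii), note that $\varphi\in Y+\g$ and $h^{-1}\psi h\in X/4y^2+\g$. The two components of $\xi$ commute with $\g$, and with $X$ and $Y$ respectively. Hence $\E(u;\s+\xi)=\E(u;\s)$, and so $u(\s+\xi)=u(\s)$.
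\end{proof}

By uniqueness, the construction commutes with $\Sigma$-equivariant homomorphisms of coefficient groups. It also commutes with restriction to subgroups of finite index and with conjugation of $\Gm$ in $\PSL_2(\RR)$.

\subsection{Example: weight two}
By \eqref{E0} the quadratic term of $\kappa$ is the Petersson product combined with the Lie bracket. Let $\g$ be the Heisenberg algebra on $a,b$, with trivial action. For $f=f_1a+f_2b$ and $g=\bar g_1a+\bar g_2b$, the element $\kappa(\s)$ is a non-zero constant times
\[ \bigl((f_1,g_2)-(f_2,g_1)\bigr)[a,b]. \]
So $\kappa$ does not vanish identically if $S_2(\Gm)\neq\{0\}$.

\section{From cusp forms to noncommutative cohomology}\label{sect-iso}

If $\kappa(\s)=0$, then $\Om_\s$ is flat by \eqref{curv}. We write $\rho_\s$ for its cocycle, which is parabolic by Proposition~\ref{prop-RH}(i).

\begin{thm}\label{thm-iso}
Let $G$ be unipotent.
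\begin{enumerate}
\item[(i)] Every parabolic cocycle is conjugate to $\rho_\s$ for some $\s\in W(\g)$ with $\kappa(\s)=0$.
\item[(ii)] For $c\in G$ we have $\rho_{\s'}=c^{-1}\rho_\s c$ if and only if $c\in\exp\z$ and $\s'=c^{-1}\s c$.
\end{enumerate}
Hence $\s\mapsto\rho_\s$ induces the bijection \eqref{bij}. On $S(\g)$ it is Manin's map, and for abelian $G$ it is the map of Eichler and Shimura.
\end{thm}
\begin{proof}
We use induction on $\dim G$. For $G=1$ there is nothing to prove.

\rmrk{Reduction to the centre} By Proposition~\ref{prop-RH}(ii), part (i) follows from this claim: for each flat tempered $\Om$ there are a tempered invariant $k$ and an $\s$ with $\kappa(\s)=0$ such that $\Om^k=\Om_\s$.

Apply the claim to $\tilde\Om$, and lift $\tilde k$ and $\tilde\s$ to $k$ and $\s$. Then $\kappa(\s)\in\ab\cap\z$, and $\beta=\Om^k-\Om_\s$ is tempered with values in $\ab$.

\rmrk{The obstruction vanishes} Since $\ab$ is central and $\Om^k$ is flat, \eqref{curv} gives
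\[ d\beta+\kappa(\s)\,\frac{d\tau\wedge d\bt}{4y^2}=0. \]
Project onto $\z$ and integrate over $\Gm\backslash\uhp$. Stokes' theorem gives $\kappa(\s)=0$. So $\beta$ is closed.

\rmrk{Correction of $\s$} By Proposition~\ref{prop-RH}(iii) we have $\beta=\omega_\xi+db$, with $\xi\in W(\ab)$ and $b$ tempered and $\ab$-valued. Proposition~\ref{prop-u}(ii) now gives $\Om^{ke^{-b}}=\Om_{\s+\xi}$ and $\kappa(\s+\xi)=0$. This proves the claim.

\rmrk{Uniqueness} Conjugation by $c\in\exp\z$ commutes with $\Sigma$, which gives one implication in (ii). Conversely, suppose that $\rho_{\s'}=c^{-1}\rho_\s c$. By induction $\tilde c$ is invariant and carries $\tilde\s$ to $\tilde\s'$. Lift it to $\exp\z$, and replace $\s$ by its conjugate under the lift. We may then assume that $c=e^a$ with $a\in\ab$, and that $\s'=\s+\xi$ with $\xi\in W(\ab)$. By Proposition~\ref{prop-u}(ii),
\[ \rho_{\s'}(\gm)=\exp\Bigl(\int_i^{\gm i}\omega_\xi\Bigr)\rho_\s(\gm),\qquad
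c^{-1}\rho_\s(\gm)c=\exp(\gm a\gm^{-1}-a)\,\rho_\s(\gm). \]
So the cocycle of $\omega_\xi$ is a coboundary, and $\xi=0$ by Theorem~\ref{thm-ES}. It follows that $a\in\ab^\Gm\subset\z$.
\end{proof}

\rmrk{Formal series} Choose even integers $w_1,\ldots,w_\ell>0$ and noncommuting variables $A_1,\ldots,A_\ell$. For a non-empty monomial $B=A_{m_1}\cdots A_{m_d}$ put $w(B)=w_{m_1}+\cdots+w_{m_d}$. Let $\mathbf N$ be the group of series $1+\sum_Bp_B(t)B$ with $p_B\in P_{w(B)}$. This is the group of \cite{BC}, with polynomial coefficients.

\begin{cor}
The map $\s\mapsto\rho_\s$ induces a bijection
\[ \prod_B\bigl(S_{w(B)+2}(\Gm)\oplus\bar S_{w(B)+2}(\Gm)\bigr)\longrightarrow\Hp(\Gm;\mathbf N). \]
\end{cor}
\begin{proof}
Each truncation of $\mathbf N$ is unipotent with $\z=0$. There a parabolic cocycle equals $c\rho_\s c^{-1}$ for a unique pair $(c,\s)$, so these pairs pass to the limit. The limit of the cocycles $\rho_\s$ is parabolic, because the function $k$ in Lemma~\ref{lem-cusp} can be constructed one degree at a time.
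\end{proof}

Theorem~\ref{thm-iso} applies equally to truncated series with some $w_j=0$, or with polynomials in independent variables $t_1,\ldots,t_d$. Then $\z$ can be non-zero.

\section{Convergence}\label{sect-conv}

From now on $G$ need not be unipotent, but we assume that $\z=0$. For $\ld\in\CC^*$ let $\ld\cdot f$ be obtained by multiplying the component $f_p$ of weight $2p+2$ by $\ld^{p+1}$. Put
\[ [f]=\max_p\,\sup_\uhp\,\bigl(y^{p+1}\|f_p\|\bigr)^{1/(p+1)}, \]
so that $[\ld\cdot f]=|\ld|\,[f]$. We use the same notation for $g$.

The main example is an adjoint simple group $G$ on which $\Sigma$ acts through a principal embedding $\Sigma\subset G$. Then cocycles are just homomorphisms $\Gm\to G$, and we choose the matrix representation so that $\g^*=\g$. The Higgs fields $(Y+f)d\tau$ with $f\in S(\g)$ form Hitchin's section. \emph{Hitchin's parametrization} sends $f$ to the monodromy of the connection \eqref{Adef}, where $g=f^*$ and $h$ is the harmonic metric, that is, the positive Hermitian solution of $\E=0$ \cite{Hi}. If there are cusps, one takes the harmonic metric that is bounded with respect to $h_0$; see \cite{Si90,LM}.

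\begin{thm}\label{thm-conv}
There is $\epsilon>0$, independent of $\Gm$, and a bounded modular solution $u(\s)$ of $\E(u;\s)=0$ that is holomorphic in $\s$ on
\[ \mathcal U=\{(f,g)\in W(\g):[f]\,[g]<\epsilon\}. \]
The resulting cocycles $\rho_\s$ have the following properties.
\begin{enumerate}
\item[(i)] For every $f\in S(\g)$ the cocycle $\rho_{(f,0)}$ is Manin's.
\item[(ii)] The map $(c,\s)\mapsto c\rho_\s c^{-1}$ is biholomorphic from a neighbourhood of $(1,0)$ in $G\times W(\g)$ onto a neighbourhood of the trivial cocycle in the variety of parabolic cocycles.
\item[(iii)] In the principal case, $f\mapsto\rho_{(f,f^*)}$ is Hitchin's parametrization near $f=0$.
\end{enumerate}
\end{thm}
\begin{proof}
We first solve the equation on $\uhp$, without reference to $\Gm$.

\rmrk{Small solutions} Let $C^{r,\alpha}$ be the uniform H\"older spaces for the norms of Section~\ref{sect-ii}. We have $j\geq1$ in \eqref{kato}. So the maximum principle on $\uhp$ gives $\sup|U|\leq\sup|LU|$ for bounded $U$, and also for solutions of Dirichlet problems with zero boundary values. Exhaustion by discs and the Schauder estimates show that $L:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism.

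H\"older spaces are Banach algebras, so $\E$ is a holomorphic map of $u\in C^{2,\alpha}$ and $f,g\in C^{0,\alpha}$. The implicit function theorem gives a unique small solution $u$ for small $f,g$, and it is holomorphic in them. By Cauchy's estimates this applies when $[f],[g]<\epsilon^{1/2}$, for an $\epsilon$ that does not depend on $\Gm$. The group $\PSL_2(\RR)$ preserves the equation and the norms. So $u$ is modular, by uniqueness. By \eqref{E0} it vanishes if $g=0$.

\rmrk{Extension to $\mathcal U$} Conjugation by $\ld^{H/2}$ sends $\varphi$ to $\ld^{-1}(Y+\ld\cdot f)$ and $\psi$ to $\ld(X+\ld^{-1}\cdot g)$. The scalar factors cancel in \eqref{Edef}. Hence
\[ u(\ld\cdot f,\ld^{-1}\cdot g)=\ld^{H/2}u(f,g)\ld^{-H/2} \]
for $|\ld|=1$, by uniqueness. By analytic continuation this holds on the whole annulus of $\ld$ where the left side is defined. The formula therefore extends $u$ to $\mathcal U$. It also gives $u(f,0)=0$ for all $f$, which is (i).

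\rmrk{Taylor series} Let $\cR$ be the ring of polynomials on $W(\g)$ modulo terms of degree $>n$, and $\m$ its maximal ideal. By elliptic regularity the Taylor coefficients of $u$ are bounded together with all covariant derivatives. So the Taylor polynomial of $u$ is the solution in Proposition~\ref{prop-u} for the nilpotent Lie algebra $\g\otimes\m$, at the tautological element of $W(\g)\otimes\m$.

\rmrk{Proof of {\rm(ii)}} Let $T\in\Gm$ be parabolic. By the last step and Proposition~\ref{prop-RH}(i), $\rho_\s(T)$ is conjugate to $T$ to every order in $\s$. So it lies in the Zariski closure of the $G$-orbit of $T$. An orbit is open in its closure. Hence $\rho_\s$ is parabolic for small $\s$.

The parabolic cocycles form a locally closed subscheme of a power of $G$. Its tangent space at the trivial cocycle is the space of linear parabolic cocycles with values in $\g$. The linear term of $\Om_\s$ is $\omega_\s$, and $\g^\Gm=0$. So by Theorem~\ref{thm-ES} our map is bijective on tangent spaces. A map of analytic germs with smooth source that is bijective on Zariski tangent spaces is an isomorphism.

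\rmrk{Proof of {\rm(iii)}} If $g=f^*$, then \eqref{star} and uniqueness give $u^\dagger=u$. So $U=h_0^{1/2}uh_0^{-1/2}$ is Hermitian, and $h=h_0^{1/2}e^Uh_0^{1/2}$ is a positive Hermitian solution, bounded with respect to $h_0$.
\end{proof}

\subsection{Example: weight four}\label{sect-ex}
Take $G=\Sigma$. Then $f=\phi X$ and $g=\bar\chi Y$ with $\phi,\chi\in S_4(\Gm)$. The solution is $u=vH$, where
\[ \Delta v+1-e^{-2v}+16y^4\phi\bar\chi\,e^{2v}=0. \]
For $\chi=0$ the cocycle is the monodromy of $z''=\phi z$. For $\chi=\phi$ it is Fuchsian, and up to scaling $\phi$ is Wolf's coordinate on Teichm\"uller space \cite{Wo}.

\section{Noncommutative cocycles and multiple modular values}\label{sect-arith}

Let $\Gm$ have finite index in $\PSL_2(\ZZ)$. It need not be a congruence subgroup. Since $u(\s)$ does not change when we pass to a subgroup, we assume that $\Gm$ is normal. Put $q=e^{2\pi i\tau/N}$, where $N$ is the width of the cusps.

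Let $M_k^!$ be the space of weakly holomorphic forms of weight $k$ on $\Gm$. We call a form \emph{algebraic} if its Fourier coefficients are algebraic. The covering of the $j$-line given by $\Gm$ is defined over $\Qb$. Hence the algebraic forms span $M_k^!$ and $S_k(\Gm)$, and they are preserved by $\PSL_2(\ZZ)$.

\rmrk{Iterated Eichler integrals} Consider the forms $\nu=\phi(\tau)\tau^ad\tau$, with $\phi\in M_k^!$ algebraic and $0\leq a\leq k-2$. Their $\Qb$-span is stable under $\PSL_2(\ZZ)$. Put $I(\,)=1$. Let $I(\nu_1,\ldots,\nu_r)\in\CC((q))[\tau]$ be the primitive of $I(\nu_1,\ldots,\nu_{r-1})\,\nu_r$ in which $q^0\tau^0$ has coefficient zero. It is holomorphic on $\uhp$, and its expansion has coefficients in $\Qb(\pi)$. Induction on $r$ gives, for $\gm\in\PSL_2(\ZZ)$,
\begin{equation}\label{Itr}
I(\nu_1,\ldots,\nu_r)(\gm\tau)=\sum_{l=0}^r\mu_\gm(\nu_1,\ldots,\nu_l)\,I(\gm^*\nu_{l+1},\ldots,\gm^*\nu_r)(\tau)
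\end{equation}
with constants $\mu_\gm$. For $\gm=\mat1101$ they lie in $\Qb(\pi)$. For $\gm=\mat0{-1}10$ they are the regularized iterated integrals from $i\infty$ to $0$. Following \cite{Br}, we call these \emph{multiple modular values} of length $l$. For cusp forms they are Manin's multiple period integrals.

Let $\KK_n$ be the field generated by $\Qb$, $\pi$, the multiple modular values of length at most $n$, and their complex conjugates.

\rmrk{A ring of functions} Let $\cC_n^0$ be the $\KK_n$-algebra generated by the following functions and their complex conjugates:
\begin{itemize}
\item $\tau$, $1/y$, and $1/(c\tau+d)$ for $(c,d)\in\ZZ^2\smallsetminus\{0\}$;
\item the Eisenstein series $E_2$, and the algebraic weakly holomorphic forms;
\item the integrals $I(\nu_1,\ldots,\nu_r)$ with $r\leq n$.
\end{itemize}
By \eqref{Itr} it is stable under the substitutions $\tau\mapsto\gm\tau$, $\gm\in\PSL_2(\ZZ)$. Let $\cC_n$ be its complex span.

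\begin{thm}\label{thm-arith}
Suppose that $\z=0$, and that $G\rtimes\Sigma$ and its matrix representation are defined over $\Qb$. Use coordinates on $W(\g)$ dual to a basis of algebraic cusp forms and conjugates of such, with values in $\g(\Qb)$.
\begin{enumerate}
\item[(i)] The Taylor coefficients of order $n$ of $u(\s)$ have entries in $\cC_n^0$.
\item[(ii)] After conjugation by a formal power series in $\s$ with values in $G$, the Taylor coefficients of order $n$ of $\rho_\s(\gm)$ have entries in $\KK_n$, for all $n$ and all $\gm\in\Gm$. In particular those of $\operatorname{tr}\rho_\s(\gm)$ lie in $\KK_n$.
\end{enumerate}
\end{thm}

We first show that the coefficients lie in $\cC_n$, without any control on the constants. The uniqueness in Proposition~\ref{prop-u} then forces the constants into $\KK_n$. Three lemmas prepare the proof.

\begin{lem}\label{lem-C}
Each $\phi\in\cC_n$ has a unique expansion $\sum_{a,b\gg-\infty}r_{a,b}(\tau,\bt)\,q^a\bar q^b$ in which the $r_{a,b}$ are rational functions of bounded degree with a common denominator.
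\begin{enumerate}
\item[(i)] Each $\sigma\in\operatorname{Aut}(\CC/\KK_n)$ acts on $\cC_n$ through the coefficients of the $r_{a,b}$. This action commutes with differentiation and with $\PSL_2(\ZZ)$. The elements fixed by all $\sigma$ form $\cC_n^0$.
\item[(ii)] Let $p\in\ZZ$. We have $\phi=O(y^{-p}\log^Cy)$ for some $C$, as $y\to\infty$ with $x$ bounded, if and only if $r_{a,b}=0$ for $a+b<0$ and each $r_{a,-a}$ has degree at most $-p$ in $y$. This condition is preserved by $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
The generators have such expansions. For uniqueness, clear denominators and continue analytically to independent variables $\tau,\bt$. A polynomial in $\tau,\bt$ whose coefficients are periodic in both variables vanishes only if these coefficients do.

(i) The action fixes $\cC_n^0$, and is semilinear on its complex span. So it commutes with $\PSL_2(\ZZ)$, which preserves $\cC_n^0$. It commutes with termwise differentiation. To find the fixed elements, write $\phi$ in a $\CC$-basis chosen from $\cC_n^0$, and use that $\operatorname{Aut}(\CC/\KK_n)$ has fixed field $\KK_n$.

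(ii) The terms with a given value of $a+b$ are finite in number. Their sum is $e^{-2\pi(a+b)y/N}$ times a Laurent series in $1/y$, whose coefficients are combinations of the linearly independent functions $x^le^{2\pi i(a-b)x/N}$. So the leading term for the smallest value of $a+b$ determines the growth.
\end{proof}

We work with matrices over $\cR[\ld,\ld^{-1}]$, where $\cR$ and $\m$ are as in Section~\ref{sect-conv} and $\ld$ is a variable. We say that a matrix function is \emph{in} $\cC_n$ if all its scalar coefficients are. \emph{Exponential growth} means that each derivative is $O(e^{Cy})$ for some $C$, at each cusp. The function
\[ \vartheta=\frac\pi{6i}E_2-\frac1\delta \]
has weight $2$ and satisfies $\partial_\bt\vartheta=1/4y^2$. By \eqref{F0}, the function $P=F_0e^{-\vartheta X}$ is holomorphic and transforms like $F_0$. Moreover $P^{-1}\partial_\tau P-Y$ takes values in $\CC H+\CC X$.

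\begin{lem}\label{lem-hol}
Let $J\equiv1\bmod\m$ be a holomorphic matrix function such that $J^{-1}dJ$ is invariant and has exponential growth. Then $J$ is in $\cC_n$.
\end{lem}
\begin{proof}
This is the usual Drinfeld-Sokolov reduction. A holomorphic invariant $1$-form of exponential growth with values in a module $M$ equals $P\xi\,d\tau$, with $\xi_p\in M^!_{2p+2}\otimes M_p$. For $b\in M^!_{2p+2}\otimes M_{p+1}$ we have
\[ d(Pb)=P\bigl(Yb+\text{components in $M_l$ with $l>p$}\bigr)d\tau. \]
Now $M_p=YM_{p+1}\oplus(M_p\cap\ker X)$. So by subtracting such exact forms for increasing $p$ we can achieve $X\xi=0$. For $v\in M_p\cap\ker X$ the function $Pv$ is a polynomial in $\tau$ of degree at most $2p$. Hence the reduced form is a combination of the forms $\nu$ with constant coefficients.

Apply this to $J^{-1}dJ$ in the degrees $1,\ldots,n$ of $\cR$ in turn, each time multiplying $J$ on the right by $1$ minus the primitive just found. We obtain $J=J'k$, where $k$ is in $\cC_n$ and $J'^{-1}dJ'$ is a combination of the $\nu$ with constant coefficients that vanish modulo $\m$. Since $\m^{n+1}=0$, the function $J'$ is a combination of integrals $I$ of length at most $n$.
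\end{proof}

Let $h=h_0e^u$ be the Taylor polynomial of our solution, a matrix over $\cR$. The computation that gave \eqref{curv} shows that
\[ A_\ld=(h^{-1}\partial_\tau h+\ld^{-1}\varphi)\,d\tau+\ld\,h^{-1}\psi h\,d\bt \]
is flat. A \emph{frame} is a solution of $dF=FA_\ld$ that is invertible over $\cR[\ld,\ld^{-1}]$. Modulo $\m$ the function $F_0\ld^{-H/2}$ is a frame. So there is a frame $F=J_\ld F_0\ld^{-H/2}$, where $J_\ld\equiv1$ is a finite sum of iterated integrals of a tempered invariant form. Any two frames differ by a constant left factor.

\begin{lem}\label{lem-fact}
Each frame has factorizations $F=\Phi_+L_+=\Phi_-L_-$ with these properties.
\begin{enumerate}
\item[(i)] The functions $\Phi_\pm$ and their inverses are in $\cC_n$.
\item[(ii)] The function $L_+$ and its inverse are polynomials in $\ld$, with $L_+=1$ at $\ld=0$. The function $L_-$ and its inverse are polynomials in $\ld^{-1}$, with $L_-=h$ at $\ld=\infty$.
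\item[(iii)] The reductions $L^0_\pm$ of $L_\pm$ modulo $\m$ and their inverses are in $\cC_n$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $F=J_\ld F_0\ld^{-H/2}$.

\rmrk{The $\bar\partial$-equation} Let $\alpha$ be a scalar $(0,1)$-form of even weight $k$ and exponential growth. Then $\alpha=\bar\partial\beta$ for a function $\beta$ of weight $k$ and exponential growth. To see this, pass to a torsion-free subgroup of finite index, and multiply $\alpha$ by a high power of the discriminant function. We obtain a bounded form on the compactified curve, with values in a line bundle of large degree. That bundle has no $H^1$, so the form is $\bar\partial$ of a continuous section. Divide by the same power, and average over the cosets. Interior estimates bound the derivatives.

\rmrk{The first factorization} Put $L_+^0=e^{\ld\vartheta X}$ and $L_+=\ell L_+^0$. The equation $\partial_\bt L_+=\ld L_+h^{-1}\psi h$ becomes
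\[ \partial_\bt\ell=\ld\,\ell\,L_+^0\Bigl(h^{-1}\psi h-\frac X{4y^2}\Bigr)(L_+^0)^{-1}. \]
The expression in parentheses vanishes modulo $\m$. So we can solve in $n$ steps, entry by entry in an eigenbasis of $H$. The solution $\ell$ is modular, has exponential growth, is polynomial in $\ld$, and is congruent to $1$ modulo $\ld\m$.

By construction $\Phi_+=FL_+^{-1}$ is holomorphic. Modulo $\m$ it equals $\Phi_0=P\ld^{-H/2}$. We have
\[ \Phi_+\Phi_0^{-1}=J_\ld\cdot\Phi_0\ell^{-1}\Phi_0^{-1}, \]
and the second factor is invariant and of exponential growth. So Lemma~\ref{lem-hol} applies to $\Phi_+\Phi_0^{-1}$. Hence $\Phi_+$ is in $\cC_n$, and so is its inverse, by a finite geometric series.

\rmrk{The second factorization} Extend the conjugate transpose by fixing the coordinates in $\cR$ and putting $\ld^*=-\ld^{-1}$. The logarithmic derivative of $Fh^{-1}$ is
\[ \ld^{-1}h\varphi h^{-1}d\tau+\bigl(\ld\psi-(\partial_\bt h)h^{-1}\bigr)d\bt. \]
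It follows that $F'=((Fh^{-1})^*)^{-1}$ is a frame for the solution $(h^*,g^*,f^*)$ in \eqref{star}. The previous step used only the matrix equation, so it gives $F'=\Phi'L'$. We take $\Phi_-=(\Phi'^*)^{-1}$ and $L_-=(L'^*)^{-1}h$, and use that $\cC_n$ is stable under complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-arith}]
We fix $n$ and keep working over $\cR$.

\rmrk{The solution is in $\cC_n$} Write $L_\pm=L^0_\pm\ell_\pm$. By Lemma~\ref{lem-fact} the function
\[ \ell_-\ell_+^{-1}=(L_-^0)^{-1}\Phi_-^{-1}\Phi_+L_+^0 \]
is in $\cC_n$. Suppose that the terms of $\ell_\pm$ of degree less than $r$ in $\cR$ are in $\cC_n$. Then so is the term of degree $r$ in $\ell_--\ell_+$. Only positive powers of $\ld$ occur in $\ell_+-1$, and none occur in $\ell_-$. So each of the two terms of degree $r$ is in $\cC_n$.

By induction $L_\pm$ are in $\cC_n$, and hence so are $h$, $u$ and $F$. Putting $\ld=1$, we see that the solutions of $dJ=J\Om_\s$ are in $\cC_n$ as well.

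\rmrk{Descent of $u$} Let $\sigma\in\operatorname{Aut}(\CC/\KK_n)$. It fixes $f$, $g$, $h_0$ and $F_0$, and preserves $\g\otimes\m$. By Lemma~\ref{lem-C}(i), the function $\sigma u$ is modular and satisfies $\E(\sigma u;\s)=0$. Apply Lemma~\ref{lem-C}(ii) to the covariant derivatives of the $\PSL_2(\ZZ)$-translates of $u$. This shows that $\sigma u$ is tempered. So $\sigma u=u$ by Proposition~\ref{prop-u}. This proves (i).

\rmrk{Descent of the cocycle} Let $J\equiv1\bmod\m$ be a solution of $dJ=J\Om_\s$ with values in $G(\cR)$. It and its inverse have polynomial growth in vertical strips, so their expansions involve only terms with $a+b\geq0$. On the ring of such expansions,
\[ \operatorname{ev}(\phi)=\sum_ar_{a,-a}(i,-i) \]
is a $\CC$-algebra homomorphism that commutes with every $\sigma$. Hence $\operatorname{ev}(J)\in G(\cR)$. We multiply $J$ on the left by a constant so that $\operatorname{ev}(J)=1$. This conjugates the cocycle, in a way that is compatible with increasing $n$.

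By (i), $\sigma J$ solves the same equation with the same normalization. So $\sigma J=J$. Therefore the constant matrix $J(\gm\tau)\gm J(\tau)^{-1}$ is fixed by all $\sigma$, which proves (ii).
\end{proof}

In the example of \S\ref{sect-ex}, the length $l_\gm$ of the closed geodesic of a hyperbolic $\gm\in\Gm$ satisfies $1+2\cosh l_\gm=\operatorname{tr}\operatorname{Ad}\rho(\gm)$. So we obtain the following.

\begin{cor}
On the Teichm\"uller space of $\Gm\backslash\uhp$, the Taylor coefficients of order $n$ of $\cosh l_\gm$ at the origin lie in $\KK_n$. Here the variables are the coordinates of $\phi$ in an algebraic basis of $S_4(\Gm)$ and their conjugates.
\end{cor}

\subsection{Concluding remarks}
(a)\ \ For $g=0$ the normalization $\operatorname{ev}(J)=1$ puts the base point at $i\infty$. The coefficients in Theorem~\ref{thm-arith}(ii) are then combinations of Manin's multiple period integrals of cusp forms. Weakly holomorphic forms are needed only for the terms that contain both $f$ and $g$.

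\itm{b} We have treated even integral weights and the trivial multiplier system. The real weights of \cite{BC} require infinite-dimensional modules, to which our proofs do not apply as they stand.

\itm{c} For groups that are not unipotent we have excluded weight two, and the isomorphism in Theorem~\ref{thm-conv}(ii) is local. We do not know the largest domain to which $\rho_\s$ continues.

\newcommand\bibit[4]{\bibitem{#1}#2: \emph{#3}; #4}
\end{document}
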